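\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}

\title{Bowtie-free graphs and dumbbell-free graphs are Pollyanna}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A class of graphs is Pollyanna if its intersection with every $\chi$-bounded class is polynomially $\chi$-bounded. Chudnovsky, Cook, Davies, and Oum asked whether a Pollyanna class is obtained by forbidding two cliques of arbitrary fixed sizes that share one vertex (a bowtie), or that are joined by one edge (a dumbbell). We answer both questions affirmatively. Both classes are in fact strongly Pollyanna, and the degrees of our polynomials are optimal up to a constant factor.
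\end{abstract}

\section{Introduction}

We write $\chi(G)$ and $\omega(G)$ for the chromatic number and the clique number of a graph $G$. A graph is \emph{$H$-free} if none of its induced subgraphs is isomorphic to $H$. A class of graphs is \emph{$\chi$-bounded} if, for some function $f$, all induced subgraphs $G$ of its members satisfy $\chi(G)\le f(\omega(G))$. It is \emph{polynomially $\chi$-bounded} if some polynomial $f$ has this property.

Esperet~\cite{Esperet} conjectured that these two notions coincide. Bria\'nski, Davies, and Walczak~\cite{BDW} showed that they do not, building on work of Carbonero, Hompe, Moore, and Spirkl~\cite{CHMS}. Chudnovsky, Cook, Davies, and Oum~\cite{CCDO} then asked where the conjecture survives. They call a class $\mathcal C$ \emph{Pollyanna} if $\mathcal C\cap\mathcal F$ is polynomially $\chi$-bounded whenever $\mathcal F$ is $\chi$-bounded.

The \emph{$(s,t)$-bowtie} consists of disjoint copies of $K_s$ and $K_t$ with no edges between them, and one more vertex adjacent to all of their vertices. The \emph{$(s,t)$-dumbbell} consists of disjoint copies of $K_s$ and $K_t$ with exactly one edge between them. It is proved in~\cite{CCDO} that forbidding the $(2,2)$-bowtie or a $(2,t)$-dumbbell gives a Pollyanna class, and the remaining cases are posed there as two open problems. Rahimi and Mojdeh~\cite{RM} obtained results for classes in which certain bowties and dumbbells are forbidden together. Other questions from~\cite{CCDO} have been treated by Wang and Wu~\cite{WW} and by Chen and Lan~\cite{CL}.

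Our main theorem solves both problems.

\begin{theorem}\label{thm:main}
For all positive integers $s$ and $t$, the following classes are Pollyanna.
\begin{enumerate}[\rm(i)]
\item The class of $(s,t)$-bowtie-free graphs.
\item The class of $(s,t)$-dumbbell-free graphs.
\end{enumerate}
\end{theorem}

The proofs give more. Let $\chi^{(n)}(G)$ be the largest chromatic number of an induced subgraph of $G$ with clique number at most $n$. As in~\cite{CCDO}, a hereditary class is \emph{strongly Pollyanna} if there is an $n$ such that, for every $c$, its members with $\chi^{(n)}\le c$ form a polynomially $\chi$-bounded class.

\begin{theorem}\label{thm:technical}
Let $t\ge2$ be an integer and let $G$ be a graph.
\begin{enumerate}[\rm(i)]
\item If $G$ is $(t,t)$-bowtie-free, then $V(G)$ can be partitioned into at most $\omega(G)^t$ sets, none containing a clique of size $t^3$. In particular,
\[\chi(G)\le \omega(G)^t\,\chi^{(t^3-1)}(G).\]
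\item If $G$ is $(t+1,t+1)$-dumbbell-free and $n=t^2\,2^{t^2+t}+3t$, then
\[\chi(G)\le 8\,\omega(G)^{2t+1}\,\chi^{(n)}(G).\]
\end{enumerate}
\end{theorem}

Every bowtie or dumbbell is an induced subgraph of one whose two cliques have equal size, and $\chi^{(n)}$ is bounded on every $\chi$-bounded class. So Theorem~\ref{thm:technical} implies Theorem~\ref{thm:main}, and both classes are strongly Pollyanna. The degrees $t$ and $2t+1$ do not depend on the $\chi$-bounded class, and neither can be replaced by a number smaller than $t/2$ (Proposition~\ref{prop:lower}).

The dumbbell is the harder case. The $(2,2)$-dumbbell is the four-vertex path $P_4$, and Seinsche~\cite{Seinsche} proved that every connected $P_4$-free graph with at least two vertices is the join of two smaller graphs. For $(2,t)$-dumbbells, the proof in~\cite{CCDO} finds homogeneous sets and applies a substitution theorem from~\cite{CPST}. We use neither homogeneous sets nor substitution. Instead we find an approximate form of Seinsche's decomposition, in which connectivity is measured by cliques of size $t$ and the errors are sets of bounded clique number. The errors are then absorbed by induction on the clique number, in the style of Scott, Seymour, and Spirkl~\cite{SSS}.

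Section~\ref{sec:prelim} contains notation and a lemma used in both proofs. Sections~\ref{sec:bowtie} and~\ref{sec:dumbbell} prove the two parts of Theorem~\ref{thm:technical} and do not depend on each other. Section~\ref{sec:lower} gives the lower bound, and Section~\ref{sec:further} describes what our methods leave undecided.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple. For $X\subseteq V(G)$, we abbreviate $\chi(G[X])$ and $\omega(G[X])$ to $\chi(X)$ and $\omega(X)$. A \emph{$p$-clique} is a clique with exactly $p$ vertices. Two sets of vertices are \emph{complete} to each other if they are disjoint and all edges between them are present. They are \emph{anti-complete} if they are disjoint and no edge joins them. For $P\subseteq V(G)$, let $M(P)$ be the set of vertices outside $P$ with no neighbor in $P$.

The following argument goes back to Wagon~\cite{Wagon}; see also~\cite[Section~3]{CCDO}.

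\begin{lemma}\label{lem:wagon}
Let $p\ge2$, and let $K$ be a maximum clique of a graph $G$ with $|K|\ge p$. Then $V(G)$ is the union of the sets $M(P)$, over all $p$-subsets $P$ of $K$, and of $\binom{|K|}{p-1}$ sets containing no $p$-clique.
\end{lemma}
\begin{proof}
For each $(p-1)$-subset $R$ of $K$, let $A_R$ be the set of vertices complete to $K\setminus R$. Then $R\subseteq A_R$, and $\omega(A_R)\le p-1$ because $K$ is maximum. A vertex lying in no $A_R$ is outside $K$ and has at least $p$ non-neighbors in $K$. It therefore lies in $M(P)$ for some $p$-subset $P$ of $K$.
\end{proof}

\section{Bowtie-free graphs}\label{sec:bowtie}

In this section, $t\ge2$, a \emph{bowtie} means an induced $(t,t)$-bowtie, and a clique is \emph{large} if it has exactly $t^3$ vertices. A large clique $K$ is \emph{remote} from a large clique $P$ if every vertex of $K$ has fewer than $t$ neighbors in $P$. In that case $K$ and $P$ are disjoint. The key point is that remoteness passes between intersecting cliques with no loss in the constants.

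\begin{lemma}\label{lem:remote}
Let $K$, $K'$, and $P$ be large cliques in a graph with no bowtie. If $K$ is remote from $P$ and $K\cap K'\ne\emptyset$, then $K'$ is remote from $P$.
\end{lemma}
\begin{proof}
Let $x\in K\cap K'$, and let $A$ be the set of vertices of $K'$ with at least $t$ neighbors in $K$. Thus $K\cap K'\subseteq A$. Suppose that $K'\setminus A$ has a $t$-subset $T$. At most $t(t-1)$ vertices of $K$ have a neighbor in $T$, and $x$ is one of them. So some $t$-subset of $K$ is anti-complete to $T$, giving a bowtie centered at $x$. Hence $|A|\ge t^3-t+1$.

Let $v\in A$, and let $T$ be a set of $t$ neighbors of $v$ in $K$. At most $t(t-1)$ vertices of $P$ have a neighbor in $T$. Among the other vertices of $P$, fewer than $t$ are adjacent to $v$, since $v$ is not the center of a bowtie. Thus every vertex of $A$ has at most $t^2-1$ neighbors in $P$. In particular, $A\cap P=\emptyset$.

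Next suppose that some $y\in P$ is complete to a $t$-subset $T$ of $A$. At most $t(t^2-1)=|P|-t$ vertices of $P$ have a neighbor in $T$. So some $t$-subset of $P$ is anti-complete to $T$, giving a bowtie centered at $y$. Therefore every vertex of $P$ has fewer than $t$ neighbors in $A$.

Finally, suppose that some $v\in K'$ is complete to a $t$-subset $T$ of $P$. The number of vertices of $A\setminus\{v\}$ with no neighbor in $T$ is at least
\[(t^3-t+1)-1-t(t-1)=t^3-t^2\ge t.\]
This gives a bowtie centered at $v$, a contradiction.
\end{proof}

We can now prove the first half of the main result.

\begin{proof}[Proof of Theorem~\ref{thm:technical}(i)]
Form an auxiliary graph on the large cliques of $G$, in which two cliques are adjacent if they intersect. For each component of this graph, take the union of its cliques, and call the resulting sets $X_1,\dots,X_r$. These sets are pairwise disjoint, and every large clique lies in one of them.

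Fix $i$, let $L$ be a maximum clique of $G[X_i]$, and let $T$ be a $t$-subset of $L$. Suppose that $X_i\cap M(T)$ contains a large clique $P$. Choose a large clique $K$ with $T\subseteq K\subseteq L$. The vertices of $T$ have no neighbors in $P$. Each vertex of $K\setminus T$ has fewer than $t$ neighbors in $P$, as otherwise it is the center of a bowtie. Thus $K$ is remote from $P$. But the auxiliary graph has a path from $K$ to $P$. Applying Lemma~\ref{lem:remote} along this path shows that $P$ is remote from itself, which is impossible.

So $X_i\cap M(T)$ contains no large clique. By Lemma~\ref{lem:wagon}, we can color $X_i$ with at most
\[\binom{\omega(G)}{t}+\binom{\omega(G)}{t-1}=\binom{\omega(G)+1}{t}\le\omega(G)^t\]
colors so that no large clique is monochromatic. Use the same colors for all $i$, and give the first color to every vertex outside $X_1\cup\dots\cup X_r$. The color classes form the required partition.
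\end{proof}

\section{Dumbbell-free graphs}\label{sec:dumbbell}

In this section, $t\ge2$ and \emph{dumbbell-free} means $(t+1,t+1)$-dumbbell-free. Let
\[m=t^2\,2^{t^2+t}+t\qquad\text{and}\qquad n=m+2t.\]
The forbidden graph is used only through the following observation.

\begin{obs}\label{obs:basic}
Let $P$ and $Q$ be anti-complete cliques in a dumbbell-free graph. If a vertex $x$ has at least $t$ neighbors in $P$ and a neighbor in $Q$, then $x$ has fewer than $t$ non-neighbors in $Q$.
\end{obs}
\begin{proof}
Since $x$ has neighbors in both cliques, it belongs to neither. If the conclusion fails, take $x$, a set of $t$ of its neighbors in $P$, one of its neighbors in $Q$, and $t$ of its non-neighbors in $Q$. These vertices induce a $(t+1,t+1)$-dumbbell.
\end{proof}

\subsection{Clusters and their cores}

Call two $t$-cliques of a graph $G$ \emph{compatible} if their union is a clique. A \emph{cluster} of $G$ is an equivalence class of $t$-cliques under the transitive closure of compatibility. If $K$ is a clique with at least $t$ vertices, then all its $t$-subsets lie in one cluster, and we say that $K$ \emph{belongs} to this cluster.

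We first determine the edges between big cliques that belong to different clusters.

\begin{lemma}\label{lem:cross}
Let $K$ and $K'$ be cliques of size at least $m$ that belong to different clusters of a dumbbell-free graph. Then there are sets $E\subseteq K$ and $E'\subseteq K'$, each of size less than $t$ and each containing $K\cap K'$, such that
\begin{enumerate}[\rm(i)]
\item $K\setminus E$ is anti-complete to $K'\setminus E'$,
\item every vertex of $E$ has fewer than $t$ non-neighbors in $K'\setminus E'$, and
\item every vertex of $E'$ has fewer than $t$ non-neighbors in $K\setminus E$.
\end{enumerate}
\end{lemma}
\begin{proof}
No $t$-subset of $K$ is compatible with a $t$-subset of $K'$. In particular, $|K\cap K'|<t$. Choose $R\subseteq K\setminus K'$ with $|R|=t^2+t$. Since $|K'\setminus K|\ge t^2\,2^{|R|}$, there is a set $Q\subseteq K'\setminus K$ of $t^2$ vertices that all have the same neighbors in $R$. There are fewer than $t$ such neighbors. Hence some $P\subseteq R$ with $|P|=t^2$ is anti-complete to $Q$.

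Let $E$ be the set of vertices of $K$ with a neighbor in $Q$. Then $K\cap K'\subseteq E$ and $E\cap P=\emptyset$. By Observation~\ref{obs:basic}, every vertex of $E$ has fewer than $t$ non-neighbors in $Q$. Any $t$ vertices of $E$ would therefore have at least $t^2-t(t-1)=t$ common neighbors in $Q$, giving compatible $t$-subsets of $K$ and $K'$. Thus $|E|<t$.

Let $E'$ be the set of vertices of $K'$ with a neighbor in $K\setminus E$. Then $K\cap K'\subseteq E'$, $E'\cap Q=\emptyset$, and (i) holds. Observation~\ref{obs:basic}, applied to $Q$ and $K\setminus E$, gives (iii). Since $|K\setminus E|\ge t^2$, it follows as before that $|E'|<t$. Finally, every vertex of $E$ is complete to $P$ and has a neighbor in $Q\subseteq K'\setminus E'$. Observation~\ref{obs:basic}, applied to $P$ and $K'\setminus E'$, gives (ii).
\end{proof}

A vertex is a \emph{hub} if it lies in two $m$-cliques belonging to different clusters.

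\begin{lemma}\label{lem:hubs}
In a dumbbell-free graph, no $m$-clique consists entirely of hubs.
\end{lemma}
\begin{proof}
Suppose that $L$ is such a clique. Each $x\in L$ lies in an $m$-clique $K_x$ that belongs to a different cluster from $L$. By Lemma~\ref{lem:cross}, there are sets $E_x\subseteq L$ and $P_x\subseteq K_x\setminus L$ such that $x\in E_x$, $|E_x|<t$, $|P_x|>m-t$, and $P_x$ is anti-complete to $L\setminus E_x$.

Since $mt<\binom m2$, there are distinct $x,y\in L$ with $y\notin E_x$ and $x\notin E_y$. Then $x$ is complete to $P_x$ and anti-complete to $P_y$, while $y$ is complete to $P_y$ and anti-complete to $P_x$. In particular, $P_x$ and $P_y$ are disjoint. The clique $L_0=L\setminus(E_x\cup E_y)$ has at least $t$ vertices, is complete to $x$, and is anti-complete to $P_x\cup P_y$.

Suppose that some $p\in P_x$ is complete to a $t$-subset $Q$ of $P_y$. Then $x$ contradicts Observation~\ref{obs:basic} for the cliques $L_0$ and $Q\cup\{p\}$.

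So every vertex of $P_x$ has fewer than $t$ neighbors in $P_y$. Let $P$ be a $t$-subset of $P_x$. Since $|P_y|\ge t^2$, some $t$-subset $Q$ of $P_y$ is anti-complete to $P$. Now $x$ contradicts Observation~\ref{obs:basic} for the cliques $P$ and $Q\cup\{y\}$.
\end{proof}

The \emph{core} of a cluster $\mathcal C$ is the set of vertices that are not hubs and that lie in an $n$-clique belonging to $\mathcal C$. The next lemma shows that cores behave like connected components, up to an error of small chromatic number.

\begin{lemma}\label{lem:cores}
Let $G$ be a dumbbell-free graph with $\chi^{(n)}(G)\le c$.
\begin{enumerate}[\rm(i)]
\item Every $n$-clique meeting the core of a cluster belongs to that cluster.
\item The cores of different clusters are anti-complete.
\item For every $X\subseteq V(G)$ with $\chi(X)>2c$, there is a core $W$ with $\chi(X\cap W)\ge\chi(X)-2c$.
\end{enumerate}
\end{lemma}
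\begin{proof}
Part (i) holds because cores contain no hubs. It implies that the cores of different clusters are disjoint.

Suppose that adjacent vertices $x$ and $y$ lie in the cores of different clusters $\mathcal C$ and $\mathcal C'$. Choose $n$-cliques $K\ni x$ and $K'\ni y$ belonging to $\mathcal C$ and $\mathcal C'$, and take $E$ and $E'$ from Lemma~\ref{lem:cross}. Since $xy$ is an edge, we have $x\in E$ or $y\in E'$, and by symmetry we may assume that $x\in E$. Then $x$ has at least $n-2t=m$ neighbors in $K'$, so it lies in an $m$-clique belonging to $\mathcal C'$. Thus $x$ is a hub, a contradiction. This proves (ii).

A vertex outside all cores is a hub or lies in no $n$-clique. The hubs induce a $c$-colorable graph by Lemma~\ref{lem:hubs}, and the vertices lying in no $n$-clique also induce a $c$-colorable graph. Deleting both sets from $X$ lowers its chromatic number by at most $2c$. Now (iii) follows from (ii).
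\end{proof}

\subsection{Completing the proof for dumbbell-free graphs}

We will apply Lemma~\ref{lem:cores} to three different graphs. The aim is to find a nonempty set $Y$ and a set $B$ such that every vertex of $Y$ is nearly complete to $B$, and coloring what remains after deleting $Y$ costs little more than coloring $B$.

\begin{proof}[Proof of Theorem~\ref{thm:technical}(ii)]
Fix a positive integer $c$ and let $f(w)=8c\,w^{2t+1}$. We show by induction on $\omega=\omega(G)$ that every dumbbell-free graph $G$ with $\chi^{(n)}(G)\le c$ satisfies $\chi(G)\le f(\omega)$. We may assume that $\chi(G)>3c$. By Lemma~\ref{lem:cores}(iii), some cluster $\mathcal C$ of $G$ has a core $W$ with
\begin{equation}\label{eq:W}
\chi(G)\le\chi(W)+2c.
\end{equation}
As $\chi(W)>c$, the set $W$ contains a $2t$-clique. Choose a $2t$-clique $P\subseteq W$ maximizing
\[\beta=\chi(W\cap M(P)).\]
Lemma~\ref{lem:wagon}, applied to $G[W]$, gives $\chi(W)\le\omega^{2t}(\beta+c)$. If $\beta\le(\omega+4)c$, then
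\[\chi(G)\le 2c+\omega^{2t}(\omega+5)c\le f(\omega).\]
So we may assume that $\beta>(\omega+4)c$.

Write $M=M(P)$. Apply Lemma~\ref{lem:cores}(iii) to the graph $G[M]$ and the set $W\cap M$. We obtain a cluster $\mathcal D$ of $G[M]$ whose core in $G[M]$ meets $W$ in a set $B$ with
\begin{equation}\label{eq:B}
\chi(B)\ge\beta-2c>(\omega+2)c.
\end{equation}
By Lemma~\ref{lem:cores}(i), every $n$-clique contained in $B$ belongs to $\mathcal C$ in $G$ and to $\mathcal D$ in $G[M]$. Let $Y$ be the set of vertices of $V(G)\setminus M$ that have a neighbor in every member of $\mathcal D$.

\begin{claim}\label{cl:closed}
$\mathcal D$ is a cluster of $G\setminus Y$.
\end{claim}
\begin{proof}
Since $M\cap Y=\emptyset$, the family $\mathcal D$ is contained in a cluster of $G\setminus Y$. It suffices to show that every $t$-clique $T'$ of $G\setminus Y$ compatible with some $T\in\mathcal D$ is contained in $M$.

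Suppose that $x\in T'\setminus M$. Then $x$ is complete to $T$, so $x\notin P$. Since $x\notin M$, it has a neighbor in $P$. By Observation~\ref{obs:basic} applied to $T$ and $P$, the vertex $x$ has fewer than $t$ non-neighbors in $P$. As $|P|=2t$, it has at least $t$ neighbors in $P$.

Now let $T_1,T_2\in\mathcal D$ be compatible, and suppose that $x$ has a neighbor in $T_1$. By Observation~\ref{obs:basic} applied to $P$ and $T_1\cup T_2$, the vertex $x$ has fewer than $t$ non-neighbors in $T_1\cup T_2$. So it has a neighbor in $T_2$. Starting from $T$, we deduce that $x$ has a neighbor in every member of $\mathcal D$. Thus $x\in Y$, a contradiction.
\end{proof}

\begin{claim}\label{cl:nonempty}
$Y\ne\emptyset$.
\end{claim}
\begin{proof}
By \eqref{eq:B}, the set $B$ contains an $n$-clique, so $\mathcal C\cap\mathcal D\ne\emptyset$. If $Y=\emptyset$, then $\mathcal C=\mathcal D$ by Claim~\ref{cl:closed}. Every vertex of $W$ lies in a member of $\mathcal C$, so $W\subseteq M$. This contradicts $P\subseteq W$.
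\end{proof}

Let $a=\omega(Y)$.

\begin{claim}\label{cl:beta}
$1\le a\le\omega-1$ and $\beta\le f(\omega-a)+(\omega+1)c$.
\end{claim}
\begin{proof}
We have $a\ge1$ by Claim~\ref{cl:nonempty}. Let $Q$ be an $a$-clique in $Y$, and let $B'$ be the set of vertices of $B$ complete to $Q$. Each $y\in Q$ has a neighbor in every $n$-clique of $B$, because these cliques belong to $\mathcal D$. Hence the non-neighbors of $y$ in $B$ induce a $c$-colorable graph. By \eqref{eq:B},
\[\chi(B')\ge\chi(B)-ac\ge\beta-(a+2)c>0.\]
So $B'$ is nonempty and $1\le\omega(B')\le\omega-a$. The induction hypothesis gives $\chi(B')\le f(\omega-a)$, and the claim follows.
\end{proof}

\begin{claim}\label{cl:rest}
$\chi(W\setminus Y)\le\beta+2c$.
\end{claim}
\begin{proof}
By Lemma~\ref{lem:cores}(iii) applied to $G\setminus Y$, it suffices to show that $\chi(W\cap U)\le\beta$ for every core $U$ of $G\setminus Y$.

By \eqref{eq:B} and the same lemma, some core $U_0$ of $G\setminus Y$ satisfies $\chi(B\cap U_0)>c$. So $B\cap U_0$ contains an $n$-clique $K$, which belongs to $\mathcal D$. By Claim~\ref{cl:closed} and Lemma~\ref{lem:cores}(i), $U_0$ is the core of $\mathcal D$ in $G\setminus Y$. Hence $U_0\subseteq M$ and $\chi(W\cap U_0)\le\beta$.

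Choose a $2t$-subset $P'$ of $K$, and note that $P'\subseteq W$. By Lemma~\ref{lem:cores}(ii), every other core $U$ of $G\setminus Y$ is contained in $M(P')$. The choice of $P$ now gives $\chi(W\cap U)\le\beta$.
\end{proof}

Since $a<\omega$, the induction hypothesis gives $\chi(Y)\le f(a)$. By \eqref{eq:W} and Claims~\ref{cl:beta} and~\ref{cl:rest},
\[\chi(G)\le\chi(Y)+\chi(W\setminus Y)+2c\le f(a)+f(\omega-a)+(\omega+5)c.\]
On the other hand,
\[f(\omega)-f(a)-f(\omega-a)\ge 8c\,\omega^{2t-1}\bigl(\omega^2-a^2-(\omega-a)^2\bigr)\ge16c\,\omega.\]
Therefore $\chi(G)\le f(\omega)$.
\end{proof}

\section{A lower bound on the degree}\label{sec:lower}

A standard random construction, in the manner of Erd\H{o}s~\cite{Erdos}, shows that the exponents in Theorem~\ref{thm:technical} have the right order.

\begin{proposition}\label{prop:lower}
For every $t\ge2$, there is a $\chi$-bounded class of graphs that are both $(t,t)$-bowtie-free and $(t+1,t+1)$-dumbbell-free, for which every $\chi$-bounding polynomial has degree at least $t/2$.
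\end{proposition}
\begin{proof}
Take the class of graphs with no two anti-complete sets of size $t$. It is hereditary and contains neither forbidden graph. Its members have no stable set of size $2t$, so it is $\chi$-bounded by Ramsey's theorem.

Let $G$ be a random graph on $N$ vertices in which each pair is independently a non-edge with probability $p=N^{-2/t}$. The expected number of ordered anti-complete pairs of $t$-sets is at most $\binom Nt^2p^{t^2}\le1/4$. For $k=\lceil4p^{-1}\ln N\rceil+1$, the expected number of $k$-cliques is at most $N^ke^{-p\binom k2}\le N^{-k}$. So for all large $N$, the class contains an $N$-vertex graph $G$ with $\omega(G)=O(N^{2/t}\log N)$. This graph has $\chi(G)\ge N/(2t)$, and the result follows.
\end{proof}

\section{Further work}\label{sec:further}

Our results fall short of the hardest questions in~\cite{CCDO}. We do not decide whether tripod-free graphs or string graphs are Pollyanna, or whether odd-hole-free graphs are polynomially $\chi$-bounded. Two smaller questions mark the limits of our arguments.

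A \emph{windmill} is a disjoint union of complete graphs together with one more vertex adjacent to all of their vertices. Lemma~\ref{lem:remote} has no direct analogue for windmills with three cliques. Powers of a long path contain no such windmill, yet they contain anti-complete cliques joined by a chain of intersecting cliques.

\begin{problem}
Does forbidding any fixed windmill give a Pollyanna class?
\end{problem}

Now take three cliques $A$, $B$, and $C$, where $A$ and $C$ are disjoint, each of them shares exactly one vertex with $B$, and there are no further edges. Every bowtie, every dumbbell, and the bull are induced subgraphs of graphs of this form. A positive answer to the next question would therefore unify Theorem~\ref{thm:main} with the theorem of~\cite{CCDO} that bull-free graphs are Pollyanna.

\begin{problem}
Does forbidding any fixed chain of three cliques of this form give a Pollyanna class?
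\end{problem}

\end{document}
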